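# A short proof of the dichotomy for Hermitian partition functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thurley proved that the partition function of a Hermitian matrix with positive vertex weights is either polynomial-time computable or #P-hard, and that one can decide which case holds. We give a short elementary proof that uses no earlier dichotomy theorem. A single reduction from counting independent sets in bipartite graphs shows that the problem is #P-hard unless any two rows of any gadget are orthogonal or proportional. This condition forces the structure needed for a stabilizer-formalism algorithm. With one more interpolation, the same proof gives the Cai–Chen–Lu dichotomy for complex symmetric matrices.

## 1. Introduction

Let $A$ be an $m\times m$ Hermitian matrix of algebraic numbers, and let $D=\operatorname{diag}(D_1,\dots,D_m)$ have positive algebraic diagonal entries. For a digraph $G=(V,E)$, with loops and parallel edges allowed, put

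$$Z_{A,D}(G)=\sum_{\sigma:V\to[m]}\ \prod_{uv\in E}A_{\sigma(u)\sigma(v)}\prod_{v\in V}D_{\sigma(v)}.$$

**Theorem** (Thurley [15, Theorem 1.2]). *The function $Z_{A,D}$ is either polynomial-time computable or #P-hard. There is an algorithm that, given $(A,D)$, decides which case holds.*

### Previous proofs

Dichotomies for symmetric matrices are due to Dyer and Greenhill [5] for 0/1 entries, Bulatov and Grohe [2] for nonnegative entries (see also [8]), Goldberg, Grohe, Jerrum and Thurley [6] for real entries, and Cai, Chen and Lu [4] for complex entries. I know of two routes to the Hermitian theorem.

The first is Thurley's proof. It takes as input the Bulatov–Grohe theorem, Richardson's theorem on multiplicative relations among algebraic numbers, and the Gauss-sum algorithm of [4]. It replaces the entries of $A$ by integers times roots of unity ("purification") and derives a pinning lemma from a Lovász-type reconstruction theorem. It then passes through a chain of normal forms, each enforced by a hardness reduction. The bipartite case needs a second such chain, which is in [14].

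The second route is the dichotomy of Cai and Chen [3] for complex-weighted counting constraint satisfaction, whose criterion Liu and Meng [10] proved decidable in 2026. These results are far more general and contain the case $D=I$ directly. They use the Bulatov–Grohe theorem, purification, Mal'tsev polymorphisms and a pinned isomorphism theorem.

### What is new

We prove the full theorem with none of this machinery.

- All hardness comes from one direct reduction (Proposition 4). It replaces the Bulatov–Grohe theorem and the removal of vertex weights, and it makes pinning unnecessary.
- The structure theory is a short computation with inner products (Proposition 5). The roots of unity appear because a finite set is closed under multiplication, so no purification is needed. Bipartite, non-bipartite and disconnected matrices are treated together.
- The criterion has three explicit conditions and can be tested with $m^{O(1)}$ field operations.
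- The same argument proves the dichotomy of [4], with positive vertex weights allowed (Section 7).

Besides textbook linear algebra and characters of finite abelian groups, we use only two facts.

**(F1)** Counting the independent sets of a bipartite graph is #P-hard (Provan and Ball [12]).

**(F2)** One can decide in polynomial time whether a system of linear equations over $\mathbb Z$ has a solution, and find one if so (Kannan and Bachem [9]). The same therefore holds for systems of linear congruences.

Several ideas are borrowed. Interpolation is used as in [5], and the encoding of independent sets by minimum cuts goes back to [12]. Our orthogonality condition is a relative of Block Orthogonality [3]. Liu and Meng [10] showed that Block Orthogonality alone governs tractability, and they decide it by testing polynomial identities, as we do. The group condition and the translation gadget of Section 4 descend from [6, 4, 15]. The algorithm is the stabilizer method of Gottesman and Knill [7], in the abelian-group form of [16, 1]. We prove everything we need about these.

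### Conventions

Reductions are polynomial-time Turing reductions, and #P is Valiant's class [13]. We compute exactly in the number field generated by the entries of $A$ and $D$ and their complex conjugates. "Proportional" means linearly dependent. On $\mathbb C^m$ we use the inner product $\langle f,g\rangle_D=\sum_y D_y f(y)\overline{g(y)}$. For functions on a group, $\langle f,g\rangle$ is the unweighted inner product. Groups are written multiplicatively.

## 2. The criterion

The first condition is:

**(T1)** *Any two rows of $A$ have equal or disjoint supports.*

Assume (T1), and call the nonempty row supports *classes*. Let the class $P$ be the support of row $y$. The rows indexed by $P$ are all nonzero at $y$, so they have a common support $P^*$. Since $y\in P^*$, we have $P^{**}=P$. Thus $A_{xy}\ne0$ exactly when $x\in P$ and $y\in P^*$ for some class $P$. We allow $P=P^*$.

Fix a base point $o_P$ in each class. When $P$ is understood, write $o=o_P$ and $o'=o_{P^*}$. For $x\in P$ and $y\in P^*$, define

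$$r_x=A_{xo'},\qquad c_P=\frac1{A_{oo'}},\qquad K_x(y)=\frac{A_{xy}A_{oo'}}{A_{xo'}A_{oy}}.$$

These definitions apply to every class, so $r_y=A_{yo}$. Since $A$ is Hermitian,

$$A_{xy}=c_P\,r_x\,\overline{r_y}\,K_x(y),\qquad K_y(x)=\overline{K_x(y)},\qquad K_o(y)=K_x(o')=1.\tag{1}$$

Let $\Gamma_P=\{K_x:x\in P\}$, a set of nowhere-zero functions on $P^*$. Different $x$ may give the same function.

**(T2)** *Each $\Gamma_P$ is closed under pointwise multiplication.*

Under (T2), $\Gamma_P$ is a finite abelian group, so every $K_x(y)$ is a root of unity. For integers $p,q\ge0$, define $w^P_{p,q}:\Gamma_P\to\mathbb C$ by

$$w^P_{p,q}(g)=\sum_{x\in P:\ K_x=g}D_x\,r_x^{\,p}\,\overline{r_x}^{\,q}.$$

For a finite abelian group $X$, an element $h\in X$ and a character $\chi$ of $X$, the *Weyl operator* $T_{h,\chi}$ acts on functions $X\to\mathbb C$ by

$$(T_{h,\chi}f)(g)=\chi(g)f(hg).$$

It is unitary and has finite order. Call $w:X\to\mathbb C$ a *stabilizer function* if, for every Weyl operator $T$, the functions $Tw$ and $w$ are orthogonal or proportional. The zero function qualifies.

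**(T3)** *Each $w^P_{p,q}$ with $p+q\ge1$ is a stabilizer function.*

Thurley's theorem follows from the next statement.

**Theorem 1.**

(a) *If one of (T1)–(T3) fails, then $Z_{A,D}$ is #P-hard.*

(b) *If (T1)–(T3) hold, then $Z_{A,D}$ is polynomial-time computable.*

(c) *Given $(A,D)$, one can decide (T1)–(T3) with $m^{O(1)}$ field operations and equality tests, starting from the entries and their conjugates.*

We first record a consequence of (T1) and (T2).

**Lemma 2.** *The formula $\beta(K_x,K_y)=K_x(y)$ defines a function on $\Gamma_P\times\Gamma_{P^*}$ that is a character in each argument. The characters of $\Gamma_P$ are exactly the maps $K_x\mapsto K_y(x)$ with $y\in P^*$.*

*Proof.* We have $K_x(y)=\overline{K_y(x)}$. The left side depends on $x$ only through $K_x$, and does so multiplicatively. The right side shows the same for $y$ and $K_y$. This proves the first claim.

Hence each $K_y\in\Gamma_{P^*}$ gives a character $K_x\mapsto K_y(x)$ of $\Gamma_P$, and distinct elements give distinct characters. So $|\Gamma_{P^*}|\le|\Gamma_P|$. By symmetry equality holds, and all $|\Gamma_P|$ characters occur. ∎

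## 3. One hardness reduction

**Lemma 3 (interpolation).** *Fix $j\ge1$. Let $\Lambda$ be a set of at most $N$ nonzero numbers, and let*

$$S(k_1,\dots,k_j)=\sum_{\alpha\in\Lambda^j}c_\alpha\,\alpha_1^{k_1}\cdots\alpha_j^{k_j}.$$

*The values of $S$ on $[N]^j$ determine all $c_\alpha$. The $c_\alpha$ can be computed in polynomial time from these values and $\Lambda$.*

*Proof.* We may take $N=|\Lambda|$. The matrix of the linear system is then the $j$-th Kronecker power of a nonsingular Vandermonde matrix. ∎

In our reductions, $\Lambda$ consists of the nonzero products of polynomially many factors from a fixed finite set. There are polynomially many such products, and they can be listed in polynomial time.

A *gadget* is a digraph with a list of distinct terminal vertices. Its *gadget function* takes values in $[m]$ for the terminals and returns the partition sum over the other vertices, with no $D$-factors for the terminals. Gadget functions include $A_{xy}$ and are closed under three operations:

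- products, by gluing gadgets along shared terminals;
- summation $\sum_x D_x$ over a variable, by making its terminal an ordinary vertex;
- complex conjugation, by reversing all edges.

The *rows* of a gadget function $F(i;y)$, with $i\in[m]^k$ and $y\in[m]$, are the vectors $F_i=F(i;\cdot)\in\mathbb C^m$. Consider the following condition.

**(O)** *Any two rows of any one gadget function are proportional or are orthogonal under $\langle\cdot,\cdot\rangle_D$.*

**Proposition 4.** *If (O) fails, then $Z_{A,D}$ is #P-hard.*

*Proof.* Let $F$ violate (O). For $i,j\in[m]^k$, put

$$M(i,j)=|\langle F_i,F_j\rangle_D|^2,\qquad d_i=D_{i_1}\cdots D_{i_k}.$$

The symmetric matrix $M$ is a gadget function. Hence $Z_{M,d}$ reduces to $Z_{A,D}$: replace each vertex by $k$ vertices, and each edge or loop by a copy of the gadget. We will query $Z_{M,d}$ only on graphs without isolated vertices, so we may discard the indices $i$ with $F_i=0$.

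Say that $i$ and $j$ have the same *type* if $F_i$ and $F_j$ are proportional. The number

$$C(i,j)=\frac{M(i,j)^2}{M(i,i)\,M(j,j)}$$

depends only on the types of $i$ and $j$. By Cauchy–Schwarz it lies in $[0,1]$, and it equals $1$ exactly when the types agree. Let $\lambda$ be the largest value of $C$ below $1$. Since $F$ violates (O), this value exists and is positive.

Let $B$ be a bipartite graph with sides $U,W$ and $e\ge1$ edges. By (F1), it suffices to count its independent sets. We may assume that $B$ has no isolated vertices. For $\ell\ge1$, build a multigraph $H_\ell$ as follows.

1. Take the $n=|U|+|W|+2$ vertices $U\cup W\cup\{s,t\}$.
2. For each edge $uv$ of $B$, with $u\in U$ and $v\in W$, add a path of three new edges $su,\ uv,\ vt$.
3. Attach $\ell-1$ new leaves to each of the $n$ vertices.

Call an assignment $\sigma$ of indices to the vertices of $H_\ell$ *good* if

$$C(\sigma(s),\sigma(t))=\lambda\qquad\text{and}\qquad\prod_{uv\in E(H_\ell)}C(\sigma(u),\sigma(v))=\lambda^e.$$

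Let $N_\ell$ be the sum of $d(\sigma)=\prod_v d_{\sigma(v)}$ over all good $\sigma$.

*Step 1: the oracle computes $N_\ell$.* Define four edge multisets on $V(H_\ell)$. Let $E_1=E(H_\ell)$, and let $E_2$ contain two loops $uu,vv$ for each edge $uv$ of $E_1$. Let $E_3=\{st\}$ and $E_4=\{ss,tt\}$. Write $M_\nu(\sigma)=\prod_{uv\in E_\nu}M(\sigma(u),\sigma(v))$.

On the graph with $k_\nu$ copies of each $E_\nu$, the oracle returns

$$\sum_\sigma d(\sigma)\prod_{\nu=1}^4M_\nu(\sigma)^{k_\nu}.$$

By Lemma 3, we obtain the total $d$-weight of the assignments with any prescribed nonzero values of $M_1,\dots,M_4$. An assignment is good exactly when $M_3^2/M_4=\lambda$ and $M_1^2/M_2=\lambda^e$. So we can compute $N_\ell$ in time polynomial in $n$ and $\ell$.

*Step 2: the $N_\ell$ determine the number of independent sets.* Suppose $\sigma$ gives $s$ and $t$ types $a$ and $b$ with $C(a,b)=\lambda$. Then $a\neq b$, so the type changes along each of the $e$ paths. A path with exactly one change contributes $C(a,b)=\lambda$ to the product. A path with more changes contributes at most $\lambda^2<\lambda$. A leaf edge contributes at most $1$. Hence $\sigma$ is good exactly when each leaf has the type of its neighbour and each path has one of the type patterns

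$$aaab,\qquad aabb,\qquad abbb.$$

The condition on the paths says that all vertices of $B$ have type $a$ or $b$, and that

$$J=\{u\in U\text{ of type }b\}\cup\{v\in W\text{ of type }a\}$$

is independent in $B$. Each independent set $J$ arises from exactly one such choice of types. In that choice, $n_J=1+|U\setminus J|+|W\cap J|$ of the $n$ original vertices have type $a$.

Writing $d_a>0$ for the total weight of the indices of type $a$, we get

$$N_\ell=\sum_{(a,b):\,C(a,b)=\lambda}\ \ \sum_{J\text{ independent}}\bigl(d_a^{\,n_J}d_b^{\,n-n_J}\bigr)^{\ell}.$$

By Lemma 3, polynomially many values $N_\ell$ let us evaluate the right side at $\ell=0$. The result is the number of independent sets of $B$ times the number of pairs $(a,b)$, which is a positive constant. ∎

## 4. Orthogonality implies the criterion

Together with Proposition 4, the next proposition proves Theorem 1(a).

**Proposition 5.** *Condition (O) implies (T1)–(T3).*

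*Proof of (T1).* Apply (O) to $F(x;y)=A_{xy}\overline{A_{xy}}$. Two nonnegative rows whose supports meet are not orthogonal. They are therefore proportional and have the same support.

*Proof of (T2).* Consider the star gadget $S_{\mathbf x}(y)=A_{x_1y}\cdots A_{x_ky}$. For $\mathbf x\in P^k$, write $r_{\mathbf x}=\prod_i r_{x_i}$ and $K_{\mathbf x}=\prod_iK_{x_i}$. The row $S_{\mathbf x}$ vanishes outside $P^*$. On $P^*$, by (1),

$$S_{\mathbf x}(y)=c_P^{\,k}\,r_{\mathbf x}\,\overline{r_y}^{\,k}\,K_{\mathbf x}(y).\tag{2}$$

Since $K_{\mathbf x}(o')=1$, two such rows $S_{\mathbf x},S_{\mathbf z}$ are proportional only if $K_{\mathbf x}=K_{\mathbf z}$. So (O) gives, for all $k\ge1$ and $\mathbf x,\mathbf z\in P^k$,

$$\sum_{y\in P^*}D_y|r_y|^{2k}\,K_{\mathbf x}(y)\overline{K_{\mathbf z}(y)}=0\qquad\text{unless }K_{\mathbf x}=K_{\mathbf z}.\tag{3}$$

Apply (3) to the class $P^*$ with $k=1$. It shows that the distinct columns of the matrix $(K_x(y))_{x\in P,\,y\in P^*}$ are orthogonal for positive weights. The rank of this matrix is therefore its number of distinct columns. Hence its rows span the space of all functions on $P^*$ that take equal values at indices of equal columns.

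For $x,x'\in P$, the product $K_xK_{x'}$ is a nonzero element of this space. So there is a row $K_z=K_zK_o$ that is not orthogonal to it for the weights $D_y|r_y|^4$. Now (3) with $k=2$ gives $K_xK_{x'}=K_z$.

*Proof of (T3).* Fix $P$ and omit it from $w^P_{p,q}$.

First, **$w_{k,k}$ is a positive constant for each $k\ge1$.** It is clearly positive. By Lemma 2, each nontrivial character of $\Gamma_P$ has the form $\chi(K_x)=K_y(x)$ with $K_y\ne1$. Apply (3) in the class $P^*$ to the tuples $(y,o',\dots,o')$ and $(o',\dots,o')$. This gives

$$0=\sum_{x\in P}D_x|r_x|^{2k}K_y(x)=\sum_{g\in\Gamma_P}w_{k,k}(g)\chi(g).$$

All nontrivial Fourier coefficients of $w_{k,k}$ vanish, so it is constant.

Next, the gadget function $R(x,b,a,z)=\langle S_{(x,b)},S_{(a,z)}\rangle_D$ tests the group law. Let $b=o$ and $a\in P$. Then $R$ vanishes unless $x,z\in P$. For $x,z\in P$, equations (2) and (3) give

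$$R(x,o,a,z)=\begin{cases}\kappa\,r_x\,r_o\,\overline{r_a}\,\overline{r_z}&\text{if }K_x=K_aK_z,\\ 0&\text{otherwise,}\end{cases}$$

where $\kappa=|c_P|^4\sum_{y\in P^*}D_y|r_y|^4>0$.

Now fix $p,q$ with $p+q\ge1$, put $w=w_{p,q}$, and consider the gadget function

$$F(a,b,y;z)=A_{yz}\sum_xD_x\,R(x,b,a,z)^p\,\overline{R(x,b,a,z)}^{\,q}.$$

For $a\in P$ and $y\in P^*$, the row $(a,o,y)$ vanishes outside $P$. For $z\in P$,

$$F(a,o,y;z)=\gamma_{a,y}\;\overline{r_z}^{\,p+1}r_z^{\,q}\;K_y(z)\,w(K_aK_z),\tag{4}$$

where $\gamma_{a,y}\neq0$ does not depend on $z$.

For $\varphi:\Gamma_P\to\mathbb C$, define $L\varphi\in\mathbb C^m$ by $(L\varphi)(z)=\overline{r_z}^{\,p+1}r_z^{\,q}\varphi(K_z)$ on $P$, and by $0$ elsewhere. By (4) and Lemma 2, the rows of $F$ include a nonzero multiple of $LTw$ for every Weyl operator $T$, including the identity. By (O), $LTw$ and $Lw$ are orthogonal or proportional. With $k=p+q+1$, we have

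$$\langle L\varphi,L\psi\rangle_D=\sum_{g\in\Gamma_P}w_{k,k}(g)\,\varphi(g)\overline{\psi(g)}.$$

Since $w_{k,k}$ is a positive constant, $L$ is a multiple of an isometry. Therefore $Tw$ and $w$ are orthogonal or proportional. ∎

## 5. The algorithm

A *Weyl equation* is an equation $Tf=\zeta f$ in an unknown function $f$, where $T$ is a Weyl operator and $\zeta$ is a scalar.

**Lemma 6.** *Let $w\ne0$ be a stabilizer function on $X$. If $f$ satisfies every Weyl equation that $w$ satisfies, then $f$ is a multiple of $w$.*

*Proof.* The $|X|^2$ Weyl operators are pairwise orthogonal under the trace inner product. Indeed, different shifts give matrices with disjoint supports, and different characters are orthogonal. So they form an orthogonal basis of the space of operators.

Expand the orthogonal projection $\Pi$ onto $\mathbb Cw$ in this basis. The coefficient of $T$ is a multiple of $\langle w,Tw\rangle$. Thus only operators having $w$ as an eigenvector occur. Each of them acts on $f$ by the same scalar as on $w$. Since $\Pi w=w$, it follows that $\Pi f=f$. ∎

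*Proof of Theorem 1(b).* The partition function is multiplicative over weakly connected components, and an isolated vertex contributes $\operatorname{tr}D$. So let $G$ be connected with at least one edge.

An assignment of nonzero weight puts each vertex $v$ in a class $P(v)$, with $P(v)=P(u)^*$ for every edge $uv$. Such a labelling by classes is determined by one vertex, so there are at most $m$ of them. We treat each separately and add the results.

Fix a labelling. Put $X_v=\Gamma_{P(v)}$ and $X=\prod_vX_v$. Let $w_v=w^{P(v)}_{p,q}$, where $p$ and $q$ are the out-degree and in-degree of $v$. Group the assignments by the values $g_v=K_{\sigma(v)}$. By (1), the labelling contributes $\prod_{uv\in E}c_{P(u)}$ times

$$\sum_{g\in X}\ \prod_{uv\in E}\beta(g_u,g_v)\prod_{v\in V}w_v(g_v).\tag{5}$$

If some $w_v$ is the zero function, this sum is zero. Assume otherwise.

A *description* of a nonzero function $f$ on $X$ consists of:

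- a list of Weyl equations $T_{h_i,\chi_i}f=\zeta_if$ whose common solution space is $\mathbb Cf$;
- a point $g^0$ with $f(g^0)\ne0$, together with the value $f(g^0)$.

*A description lets us evaluate $f$ at any point $g$.* Let $H$ be the subgroup generated by the $h_i$. Multiplying $f$ by the indicator of $g^0H$ preserves all the equations and the value at $g^0$, so it does not change $f$. Thus $f$ vanishes outside $g^0H$.

Write each $X_v$ as a product of cyclic groups. By (F2), we can test whether $g\in g^0H$ and, if so, write $g=g^0\prod_ih_i^{n_i}$. Since $|X_v|\le m$, we may take $0\le n_i<m!$. We then obtain $f(g)$ from $f(g^0)$ by repeatedly applying

$$f(h_ig')=\zeta_i\,\overline{\chi_i(g')}\,f(g').$$

We now build up the sum (5) while maintaining a description.

*Start.* Let $f(g)=\prod_vw_v(g_v)$, and choose $g^0$ with all $w_v(g^0_v)\ne0$. For each $v$, list the at most $m^2$ Weyl equations satisfied by $w_v$, acting on coordinate $v$. By (T3) and Lemma 6, any common solution becomes a multiple of $w_v$ when the other coordinates are fixed. Changing the coordinates of $g^0$ one at a time shows that it is a multiple of $f$. So we have a description.

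*Edges.* For each edge $uv$, replace $f$ by $Qf$, where $Q(g)=\beta(g_u,g_v)$. By Lemma 2, $Q(hg)=Q(h)Q(g)\eta_h(g)$, where $\eta_h(g)=\beta(h_u,g_v)\beta(g_u,h_v)$ is a character of $X$. This also holds when $u=v$. Consequently,

$$Q\cdot T_{h,\chi}f=\overline{Q(h)}\;T_{h,\chi\overline{\eta_h}}(Qf).$$

Each Weyl equation for $f$ thus becomes an equivalent Weyl equation for $Qf$. Keep $g^0$ and multiply the stored value by $Q(g^0)$.

*Summation.* For each vertex $v$ in turn, apply the Fourier transform in coordinate $v$. This replaces $X_v$ by its character group. Suppressing the other coordinates, the transform and its effect on Weyl operators are

$$\widehat f(\psi)=\sum_{g\in X_v}\psi(g)f(g),\qquad \widehat{T_{h,\chi}f}(\psi)=\overline{\chi(h)}\;\overline{\psi(h)}\;\widehat f(\chi\psi).$$

The last expression is the root of unity $\overline{\chi(h)}$ times a Weyl operator applied to $\widehat f$. The action on the other coordinates is unchanged. Since the transform is invertible, each equation for $f$ becomes an equivalent Weyl equation for $\widehat f$.

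To find a new base point and its value, evaluate $f$ at the at most $m$ points that agree with $g^0$ outside coordinate $v$. Transform this nonzero vector and choose a nonzero entry.

After all the transforms, evaluate the resulting function at the tuple of trivial characters. This value is (5).

There are $|E|+|V|$ updates to at most $m^2|V|$ equations. The $\zeta_i$ lie in a fixed finite group of roots of unity. Every function value that occurs is a sum of at most $m^{|V|}$ terms, each a product of $O(|E|+|V|)$ numbers from a fixed finite set. It therefore has polynomial bit length, and the algorithm runs in polynomial time. ∎

## 6. Deciding the criterion

*Proof of Theorem 1(c).* Conditions (T1) and (T2) are checked directly. We claim that it suffices to check (T3) for $1\le p,q\le m^6$.

Fix a class $P$ and one of the at most $m^2$ Weyl operators $T$ on $\Gamma_P$. These can be listed using Lemma 2. For $w=w^P_{p,q}$, put

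$$\Phi(p,q)=\langle Tw,w\rangle\Bigl(\langle Tw,w\rangle\langle w,Tw\rangle-\langle w,w\rangle^2\Bigr).$$

Since $T$ is unitary, Cauchy–Schwarz shows that $\Phi(p,q)=0$ exactly when $Tw$ and $w$ are orthogonal or proportional.

Each inner product here is a linear combination of the terms $(r_x\overline{r_z})^p(\overline{r_x}r_z)^q$ with $x,z\in P$. The coefficients do not depend on $p$ or $q$. Hence

$$\Phi(p,q)=\sum_{\rho\in\Lambda}c_\rho\,\rho^p\,\overline\rho^{\,q},$$

where $\Lambda$ is the set of products of three numbers of the form $r_x\overline{r_z}$. This set is closed under conjugation and consists of at most $m^6$ nonzero numbers. By Lemma 3, if $\Phi$ vanishes on $[m^6]^2$, then all $c_\rho$ are zero. In that case $\Phi(p,q)=0$ for all $p,q\ge0$.

This proves the claim, and the resulting test uses $m^{O(1)}$ operations. ∎

This completes the proof of Theorem 1, and hence of Thurley's theorem.

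## 7. Complex symmetric matrices

**Theorem 7.** *Theorem 1 also holds when $A$ is a symmetric matrix of complex algebraic numbers, with the same definitions of $r_x$, $c_P$, $K_x$ and (T1)–(T3).*

For $D=I$, this gives the dichotomy of Cai, Chen and Lu [4].

*Proof.* Apart from the symmetry of the zero pattern, the Hermitian property was used only to conjugate gadgets and to obtain (1).

For conjugation, allow gadgets and inputs to have two kinds of edges, weighted by $A$ and by $\overline A$. Gadget functions are then closed under conjugation, and Proposition 4 holds for this two-kind problem.

The two-kind problem reduces to $Z_{A,D}$ by standard product interpolation (compare [5] and [11, Lemma 2.1]). Replace every $\overline A$-edge by $k\ge1$ parallel $A$-edges. The resulting value is $\sum_\alpha c_\alpha\alpha^k$. Here $\alpha$ ranges over the nonzero products of entries of $A$ with one factor per replaced edge, and $c_\alpha$ is the total remaining weight of the assignments giving that product. Lemma 3 recovers the $c_\alpha$, and the desired value is $\sum_\alpha c_\alpha\overline\alpha$.

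In place of the first two identities of (1), we now have

$$A_{xy}=c_P\,r_x\,r_y\,K_x(y),\qquad K_y(x)=K_x(y).$$

The proof of Lemma 2 is the same without the conjugation. In (2), the factor $\overline{r_y}^{\,k}$ becomes $r_y^k$, which changes neither (3) nor the formula for $R$. In (4) and in the definition of $L$, the factor $\overline{r_z}^{\,p+1}r_z^{\,q}$ becomes $\overline{r_z}^{\,p}r_z^{\,q+1}$, which has the same absolute value. So Proposition 5 holds.

In (5), take $w_v=w^{P(v)}_{\deg v,\,0}$, with loops counted twice in the degree. The rest of Sections 5 and 6 is unchanged. ∎
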